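\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{{\cal L}}
\newcommand{\cz}{{\cal Z}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Limiting flux and zone sizes in the multi-floor TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-floor TASEP is a line of $N$ sites of capacity $c$, with arrival rate $\alpha$ and departure rate $\beta$, in which particles move by the back-pressure rule. Baryshnikov and Stolyar, who introduced it, found a sequence of thresholds $1/2=\alpha_1^*>\alpha_2^*>\cdots$ at which phase transitions occur, and conjectured a full description of the steady state as $N\to\infty$.

We settle this conjecture. We prove its max--min formula for the limiting flux for all $\alpha,\beta,c$, and its description of the stationary distribution in the bulk and near both ends. The conjecture also says that at maximum flux the system splits into zones of equal size. We prove this whenever neither rate is a threshold, and we disprove it at thresholds: the zone next to such a boundary is still of order $N$, but it is shorter than the zones that are not. For $\alpha=1/2$ it is exactly three times shorter. The sizes are determined by the $1/N$ correction to the flux, which we show to be the same for all rates off the thresholds.
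\end{abstract}

\section{Introduction}

\subsection{Model and motivations}

Baryshnikov and Stolyar \cite{BS} introduced the following generalization of the totally asymmetric simple exclusion process (TASEP), based on the back-pressure algorithm \cite{TE}. Site $n\in\{1,\ldots,N\}$ holds $Q_n\in\{0,\ldots,c\}$ particles. Independent Poisson clocks (``bells'') are attached to the bonds $0,\ldots,N$, where bond $n$ lies between sites $n$ and $n+1$. Bell $0$ has rate $\alpha\in(0,1]$ and adds a particle to site $1$ if $Q_1<c$. Bell $N$ has rate $\beta\in(0,1]$ and removes a particle from site $N$ if $Q_N>0$. Any other bell $n$ has rate $1$ and moves a particle from $n$ to $n+1$ if $Q_n>Q_{n+1}$. We call this the $(\alpha,\beta,c)$-system. For $N=\infty$ it is the \emph{one-sided} $(\alpha,c)$-system.

The main theorem of \cite{BS} describes the phase transitions of the one-sided system. For finite systems, \cite[theorem 8]{BS} gives the limits near the two ends when $\beta\ge1/2$ and the limiting flux is $1/4$. The general case is the subject of \cite[conjecture 10]{BS}. It predicts the limiting flux and the local limits. It also predicts that, at flux $1/4$, the line is shared equally among several ``zones,'' each behaving as a TASEP on its own floor. We know of no previous work on this conjecture.

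The predicted flux is an instance of the extremal current principle \cite{PS}. Bahadoran \cite{Bah} proved that principle for attractive systems attached to equilibrium reservoirs. The boundaries here are not of that kind, but Section~\ref{sec-flux} follows his use of entropy inequalities, together with Liggett's coupling \cite{L76}. One-sided TASEP with a complex boundary mechanism was studied in \cite{Son}. Zone sizes cannot be found by such methods: if the flux function has several equal maxima, every placement of the fronts is a stationary entropy solution \cite{Bah}. Coexistence of maximum-flux domains has been discussed in the physics literature, for example in \cite{GLM}, and the heuristic that domain lengths are governed by $1/N$ corrections to the flux appears in \cite{KLMST}.

\subsection{Setup}

We only consider states such that
\begin{equation}\label{eq-state}
Q_{n'}\le Q_n+1\quad\text{for all } n<n'.
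\end{equation}
The dynamics preserves this property. For $m<c$ let $A_m$ be the largest $n\ge 0$ such that $Q_1,\ldots,Q_n\ge m$, and put $A_c=0$. The \emph{floor-$m$ zone} is the interval $(A_m,A_{m-1}]$; on it $Q_n\in\{m-1,m\}$. The \emph{particle--hole symmetry} $Q_n\mapsto c-Q_{N+1-n}$ exchanges $\alpha$ and $\beta$. The stationary flux is denoted by $J_N=J_N(\alpha,\beta,c)$.

Let $\Psi_m$ add $m$ particles to every site. For $r\ge0$, let $\nu_r$ be the i.i.d.\ distribution with values $\lfloor r\rfloor,\lfloor r\rfloor+1$ and mean $r$. It is stationary for the dynamics on $\Z$, with flux $f(r)=\{r\}(1-\{r\})$, where $\{r\}$ is the fractional part. For $0\le J\le 1/4$, let $\gamma(J)$ be the solution of $f(\gamma)=J$ in $[0,1/2]$.

Let $\cl(\alpha,c)$ be the lower invariant measure of the one-sided system, that is, its limit from the empty state, and let $\phi(\alpha,c)$ be its flux. We use the following facts from \cite[section 2.1]{BS}. The function $\phi$ is non-decreasing in both arguments and at most $1/4$. If $\phi(\alpha,c)<1/4$, then $\phi(\alpha,c)<\phi(\alpha,c+1)$. The \emph{thresholds} $\alpha_c^*=\min\{\alpha:\phi(\alpha,c)=1/4\}$ strictly decrease from $\alpha_1^*=1/2$ to $1/4$. Let $c_\alpha=\min\{c:\alpha\ge\alpha_c^*\}\le\infty$. If $c\ge c_\alpha$, then $\cl(\alpha,c)=\Psi_{c-c_\alpha}\cl(\alpha,c_\alpha)$, and under $\cl(\alpha,c_\alpha)$ there is a.s.\ an empty site.

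The \emph{height function} $h$ satisfies $h_{n-1}-h_n=Q_n$, and $h_n$ increases by one when a particle crosses bond $n$. Unless stated otherwise, different processes are driven by the same bells. There are two monotonicity properties.
\begin{itemize}
\item[(M1)] The order $Q\le Q'$ is preserved.
\item[(M2)] If $h\le h'$ and $h_n=h'_n$, then $Q_n\le Q_n'$ and $Q_{n+1}\ge Q'_{n+1}$. Hence the order $h\le h'$ can be broken only at a bond where the two processes obey different rules. For two copies of one system, $\max_n|h_n-h'_n|$ never increases; we call this \emph{contraction}.
\end{itemize}
Let $w_M(s,t)$ be the number of arrivals accepted during $(s,t]$ by the $(\alpha,1,c)$-system with $M\le\infty$ sites, started empty at time $s$. By (M1), it bounds $h_0(t)-h_0(s)$ for every copy of this system, it is subadditive, and it is non-increasing in $M$. By (M2), it is non-decreasing in $\alpha$, and
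\begin{equation}\label{eq-wmean}
tJ_M\le \E w_M(0,t)\le tJ_M+cM .
\end{equation}
In particular, $J_M(\alpha,1,c)$ is non-increasing in $M$ and is at least $\phi(\alpha,c)$.

\subsection{Overview of results and paper structure}

In Section~\ref{sec-flux} we prove everything in the conjecture that does not concern the sizes of coexisting zones (Theorem~\ref{th-flux}).

In Section~\ref{sec-one} we study a system of $M$ sites with maximum flux and a single large zone. Theorem~\ref{th-one} shows that its flux is $1/4+3/(8M)+o(1/M)$ off the thresholds, and that the correction is smaller at a threshold. No exact formula is known when $\alpha<1/2$, and the proof is a multi-scale comparison with the ordinary TASEP.

In Section~\ref{sec-zones} we show that the fronts between zones follow an ordinary differential equation on the time scale $N^2$, and we deduce the zone sizes (Theorem~\ref{th-zones}). They are equal off the thresholds. On the other hand, for $c=2$, $\alpha=1/2$, $\beta=1$ the two zones have sizes $N/4$ and $3N/4$, so the conjecture is false as stated. We do not obtain the exact proportions at the thresholds $\alpha_k^*$ with $k\ge2$; see Section~\ref{sec-disc}.

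\section{Limiting flux, left- and right-side asymptotic limits}\label{sec-flux}

\subsection{Definitions and main result}

For $1\le m\le c$ put $a_m=\phi(\alpha,c-m+1)$ and $b_m=\phi(\beta,m)$. Let
\[
\zeta=\max_m\min\{a_m,b_m\},
\]
and let $L^*$ be the set of maximizers. Thus $\zeta=1/4$ if and only if $c\ge c_\alpha+c_\beta-1$, and then $L^*=\{c_\beta,\ldots,c-c_\alpha+1\}$. The \emph{left-side limit} is the weak limit of the stationary distribution as $N\to\infty$. The \emph{right-side limit} is the same limit after the particle--hole symmetry.

\begin{thm}\label{th-flux}
(i) For all $\alpha,\beta,c$ we have $J_N\to\zeta$.

(ii) Suppose $L^*=\{\ell\}$ and $a_\ell<b_\ell$ (the case $a_\ell>b_\ell$ is symmetric), and let $\gamma=\gamma(\zeta)$. The sizes of all zones except that on floor $\ell$ are tight. Seen from a site whose distance to both ends tends to infinity, the stationary distribution converges to $\nu_{\ell-1+\gamma}$. The left-side limit is $\Psi_{\ell-1}\cl(\alpha,c-\ell+1)$, and it behaves like $\nu_{\ell-1+\gamma}$ at infinity. The right-side limit is the unique stationary distribution of the one-sided $(\beta,c)$-system that behaves like $\nu_{c-\ell+1-\gamma}$ at infinity. It equals the left-side limit of the $(\beta,\gamma,\ell)$-system, lifted by $c-\ell$ floors.

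(iii) Suppose $\zeta=1/4$. The left- and right-side limits are $\cl(\alpha,c)$ and $\cl(\beta,c)$. The sizes of the zones on floors outside $L^*$ are tight. Seen from a deterministic site whose distance to the complement of the floor-$m$ zone tends to infinity in probability, the stationary distribution converges to $\nu_{m-1/2}$.
\end{thm}

\subsection{Auxiliary lemmas}

Take a sequence of stationary processes, or of jointly stationary pairs, and intervals of sites (``windows'') whose lengths tend to infinity. Move the origin to a uniformly chosen site of the window. Any subsequential weak limit is called a \emph{bulk limit}. Any two stationary processes have a jointly stationary coupling, obtained by averaging over time.

We use three results of Liggett on the TASEP on $\Z$ (\cite{L76}, \cite[section VIII.3]{L85}). Every stationary distribution is a mixture of Bernoulli measures and frozen step configurations. Only Bernoulli measures appear if it is translation invariant. Under a translation invariant stationary distribution of two coupled copies, the copies are a.s.\ ordered.

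\begin{lem}\label{lem-bulk}
A bulk limit is a mixture of the measures $\nu_r$. If $r$ denotes its random density, the flux converges to $\E f(r)$. In a bulk limit of pairs the two components are a.s.\ ordered. If $f(r)=1/4$ a.s.\ in all bulk limits along the windows $[1,n]$, then
\begin{equation}\label{eq-poly}
\E\max_{j\le n}\Big|\sum_{i\le j}(Q_i-\bar Q_i)\Big|=o(n),\qquad\text{where }\bar Q_i=m-\tfrac12\text{ on the floor-$m$ zone}.
\end{equation}
The same holds for distributions averaged over time intervals whose lengths tend to infinity, in place of stationary ones.
\end{lem}

{\em Proof.} In either case a bulk limit is translation invariant and stationary for the dynamics on $\Z$. There are at most $c$ zones, so it lives a.s.\ on a single floor, where it is a TASEP. Components on different floors are automatically ordered, and otherwise Liggett's results apply. For \eqref{eq-poly}, cut the window into blocks of large fixed length. All but $c$ of them lie inside one zone, and the average of $Q$ over a typical block is close to a half-integer. $\Box$

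\begin{lem}\label{lem-entropy}
(i) Let $(Q,Q')$ be a sequence of jointly stationary pairs, and let $r,r'$ be the densities in a bulk limit. Then $\E[f(r)-f(r');\,r>r']$ is $\le 0$ if $Q$ and $Q'$ have the same left boundary (the same bell and capacity). It is $\ge0$ if they have the same right boundary. For one fixed pair, defined on all sites $n\ge1$, it has the same value in all bulk limits.

(ii) Consider two stationary distributions of the one-sided $(\alpha,c)$-system. If there is a constant $J$ such that $f(r)=J$ a.s.\ in all bulk limits of both, then they are equal.
\end{lem}

{\em Proof.} (i) Put $D=Q-Q'$. A ring of bell $n$ would lower $D_n^+$ by some amount $o_n$ and raise $D_{n+1}^+$ by some amount $i_n$. If it moves a particle in $Q$ only, then $D_n>D_{n+1}$, $o_n=I\{D_n\ge1\}$ and $i_n=I\{D_{n+1}\ge0\}$. If it moves a particle in $Q'$ only, then $D_n<D_{n+1}$, $o_n=-I\{D_n\ge0\}$ and $i_n=-I\{D_{n+1}\ge1\}$. So $i_n\le o_n$ always. Put $j_n=\E o_n$. Stationarity of $D^+_{n+1}$ gives $j_{n+1}=\E i_n\le j_n$. At a common left boundary,
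\begin{equation}\label{eq-j1}
j_1=-\alpha\pr\{Q_1=c>Q_1'\}\le0 .
\end{equation}
At a common right boundary, likewise, $j_{N-1}\ge0$.

If $D\le0$ everywhere then $o_n=0$, and if $D\ge0$ everywhere then $o_n$ is the difference of the two jump rates. By Lemma~\ref{lem-bulk} and the ergodic theorem, the average of $j_n$ over the window converges to $\E[f(r)-f(r');r>r']$. All three claims follow from the monotonicity of $j_n$.

(ii) Couple the two processes. Then $0\ge j_1\ge\lim j_n=0$, and the same holds with $Q,Q'$ exchanged. By \eqref{eq-j1}, a.s.\ bell $0$ acts in the same way on both. Suppose $n$ is the first site with $\pr\{Q_n\ne Q'_n\}>0$. Then a.s.\ bell $n-1$ acts in the same way on both; for $n>1$ this holds because otherwise it would create a difference at site $n-1$. But a suitable finite sequence of rings of bells $0,\ldots,n-1$, with bell $n$ silent, fills site $n$ in both processes. This is a contradiction. $\Box$

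\begin{lem}\label{lem-lim}
If $k\le c_\alpha$, every bulk limit of $\cl(\alpha,k)$ is $\nu_\gamma$ with $\gamma=\gamma(\phi(\alpha,k))$.
\end{lem}

{\em Proof.} If $k=c_\alpha$, there is an empty site, so $r\le1$, and $\E f(r)=1/4$ gives $r=1/2$.

Let $k<c_\alpha$, and fix $\rho\in(\gamma,1/2]$. Consider the one-sided $(\rho,1)$-system with its own arrival bell. Let $\bar\eta$ be its stationary version with distribution $\nu_\rho$, which is a function of the past bells, and let $\bar g$ be the heights of $\bar\eta$. By the subadditive ergodic theorem and $\phi(\alpha,k)<f(\rho)$,
\[
S=\sup_{s\le0}\,[\,w_\infty(s,0)-\bar g_0(0)+\bar g_0(s)\,]<\infty\quad\text{a.s.}
\]
Start the $(\alpha,k)$-system $Q$ and the $(\rho,1)$-system $\eta$ empty at time $-t$, and let $u$ be the difference of their heights. By (M2), $\min_nu_n$ can decrease only at bond $0$. Together with (M1), this gives, at time $0$,
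\[
\sum_{i\le n}(Q_i-\bar\eta_i)\le u_0(0)-u_n(0)\le\max_{-t\le s\le0}[u_0(0)-u_0(s)]\le S .
\]
Let $t\to\infty$ and then $\rho\downarrow\gamma$. We get $\E r\le\gamma$ in any bulk limit along the windows $[1,n]$. Also $\E f(r)=f(\gamma)$. The tangent to $f$ at $\gamma$ is increasing and lies strictly above $f$ at all other points, so $r=\gamma$ a.s.

For other windows, couple $Q$ with the stationary processes $\nu_\gamma$ and $\nu_{1/2}$ on $\Z$. By the last claim of Lemma~\ref{lem-entropy}(i), every bulk limit satisfies $\E[f(\gamma)-f(r);r<\gamma]=0$ and $\E[f(r)-1/4;r>1/2]=0$. Hence a.s.\ either $r=\gamma$ or $f(r)>f(\gamma)$. Since $\E f(r)=f(\gamma)$, we get $r=\gamma$. $\Box$

\subsection{Proof of Theorem~\ref{th-flux}}

Let $r$ be the density in any bulk limit of the finite systems. Put $x_m=m-1+\gamma(a_m)$, $y_m=m-\gamma(b_m)$ and $y_0=b_0=0$. The process $\Psi_{m-1}\cl(\alpha,c-m+1)$ has the same left boundary as our system. If $c-m+1\le c_\alpha$, its density is $x_m$, by Lemma~\ref{lem-lim}. Applying Lemma~\ref{lem-entropy}(i) in both orders, we obtain
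\begin{equation}\label{eq-L}
\E[f(r)-a_m;\,r>x_m]\le0\le\E[f(r)-a_m;\,r<x_m]\qquad(c-m+1\le c_\alpha).
\end{equation}
By symmetry (and trivially for $m=0$),
\begin{equation}\label{eq-R}
\E[f(r)-b_m;\,r<y_m]\le0\le\E[f(r)-b_m;\,r>y_m]\qquad(m\le c_\beta).
\end{equation}

{\em The case $\zeta=1/4$.} Take $m=c-c_\alpha+1$ in \eqref{eq-L} and $m=c_\beta$ in \eqref{eq-R}. Then $f(r)=1/4$ a.s.\ on $\{r<c-c_\alpha+1/2\}$ and on $\{r>c_\beta-1/2\}$. These two sets cover everything except possibly one half-integer. So $f(r)=1/4$ a.s., and $J_N\to1/4$.

A subsequential left-side limit is stationary for the one-sided system. By a diagonal argument, its bulk limits are bulk limits of the finite systems. So it equals $\cl(\alpha,c)$, by Lemma~\ref{lem-entropy}(ii). In particular $A_{c-c_\alpha+1}$ is tight. The right side is symmetric. Finally, a local limit taken deep inside the floor-$m$ zone is a stationary TASEP on $\Z$ with flux $1/4$, so it is $\nu_{m-1/2}$. This proves (iii).

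{\em The case $\zeta<1/4$.} Take $\ell\in L^*$. By symmetry, assume $\zeta=a_\ell\le b_\ell$. If $\ell>1$, then $a_{\ell-1}>\zeta$. So $b_{\ell-1}\le\zeta$ in any case, and $\ell\le c_\beta$. Thus \eqref{eq-L} holds for $m=\ell$, and \eqref{eq-R} holds for $m=\ell-1$ and $m=\ell$.

We have $f\ge\zeta$ on $[x_\ell,y_\ell]$. With the right-hand inequalities of \eqref{eq-L} and \eqref{eq-R}, this gives $\E f(r)\ge\zeta$. The inequality is strict if $b_\ell>\zeta$ and $\pr\{r>x_\ell\}>0$. We also have $f\le\zeta$ on $[y_{\ell-1},x_\ell]$. With the left-hand inequalities, this gives $\E f(r)\le\zeta$. The inequality is strict if $b_{\ell-1}<\zeta$ and $\pr\{r<x_\ell\}>0$. This completes the proof of (i).

Under the assumptions of (ii) we have $b_{\ell-1}<\zeta<b_\ell$, so every bulk limit is $\nu_{x_\ell}$. Let $\mu$ be a local limit at a site far from both ends. All its bulk limits are $\nu_{x_\ell}$. So both values $\ell-1$ and $\ell$ occur arbitrarily far out on both sides, and by \eqref{eq-state} no other value occurs. Liggett's classification now gives $\mu=\nu_{x_\ell}$.

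It follows that all subsequential left- and right-side limits behave at infinity as stated, and that $A_\ell$ and $N-A_{\ell-1}$ are tight. Lemmas~\ref{lem-entropy}(ii) and \ref{lem-lim} identify these limits. The $(\gamma,\beta,\ell)$-system also satisfies the assumptions of (ii), with the same $\ell$ and $\gamma$. So the last statement of (ii) follows from uniqueness. $\Box$

\section{System with a single large zone}\label{sec-one}

\subsection{Definitions and main result}

In this section $\alpha>1/4$ and $k=c_\alpha$, and we consider the $(\alpha,1,k)$-system with $M$ sites. By Theorem~\ref{th-flux}(iii), all but a tight number of sites belong to the floor-$1$ zone, and all bulk limits are $\nu_{1/2}$. Put
\[
\kappa_M=M(J_M-1/4)\ge0 .
\]

\begin{thm}\label{th-one}
(i) If $\alpha>\alpha_k^*$, then $\kappa_M\to3/8$.

(ii) If $\alpha=\alpha_k^*$, then $0<\liminf\kappa_M\le\limsup\kappa_M<3/8$. If $\alpha=1/2$, then $\kappa_M\to1/8$.

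(iii) For $0<x<y$, we have $0\le N(J_{\lfloor xN\rfloor}-J_{\lfloor yN\rfloor})\le\frac38(\frac1x-\frac1y)+o(1)$.

(iv) For the stationary process with $h_0(0)=0$ and every $\tau>0$,
\[
\frac1M\sup_{n\le M,\ t\le\tau M^2}|h_n(t)+n/2-J_Mt|\to0\quad\text{in probability}.
\]
\end{thm}

Events are called \emph{negligible} if their probabilities are $O(M^{-p})$ for every $p$. Constants $C$ may change from line to line, and $\|\cdot\|_p$ is the $L^p$ norm.

\subsection{Facts about the standard TASEP}

From now on ``the TASEP'' is the $(1,1,1)$-system, and $J_M^\circ$ is its flux. Let $d_M(s,t)$ and $e_M(s,t)$ be its numbers of arrivals and departures during $(s,t]$, when it is started empty at time $s$. We write $d^R_M$, $e^R_M$ for the same quantities for the TASEP on the sites $R+1,\ldots,M$, driven by the bells $R,\ldots,M$. A TASEP that contains bond $0$ always has its own bell there, independent of the arrival bell of our system.

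\begin{prop}[Known results]\label{prop-known}
(i) $J^\circ_M=\frac14+\frac3{4(2M+1)}$ and $J_M(\frac12,1,1)=\frac14+\frac1{4(2M+1)}$. Every state of the TASEP has stationary probability at most $CM^{3/2}2^{-M}$. Its mixing time is $O(M^{3/2})$, up to logarithmic factors.

(ii) For all $p$ and $1\le t\le4M^{3/2}$, we have $\|d_M(0,t)-t/4\|_p\le C_pt^{1/3}$. For $t=M^{3/2}$, we have $\|(e_M(0,t)-t/4+M/2)^+\|_p\le C_p\sqrt M$.

(iii) For every $\lambda$ there are $\chi_\lambda\in(0,1)$ and $t_\lambda$ such that $\pr\{d_M(0,t)\le t/4-\lambda t^{1/3}\}\ge\chi_\lambda$ whenever $t_\lambda\le t\le M^{4/3}$.
\end{prop}

The fluxes in (i) are from \cite{DEHP}. In the matrix solution given there, the two matrices have norm at most $2$ and the normalization is the Catalan number of index $M+1$, which gives the bound on probabilities. The mixing time is from \cite{Sch}.

For (ii) and (iii), recall that the time at which the $j$-th particle crosses bond $n$ is distributed as the last passage time from $(1,1)$ to $(j+n,j)$ in the strip $0\le x-y\le M$, with i.i.d.\ standard exponential weights. By \cite[theorem 4.2]{BGZ}, if $j^{2/3}/M$ and $n/j^{2/3}$ are bounded, this time differs from $4j+2n$ by more than $zj^{1/3}$ with probability at most $Ce^{-z/C}$. This gives (ii); for $j>2t$ use the Poisson tail. For $n=0$ and $M=\infty$, the passage time, centered by $4j$ and scaled by $j^{1/3}$, has the GSE Tracy--Widom limit \cite[theorem 1.3]{BBCS}, whose support is unbounded above. When $M/j^{2/3}\to\infty$, paths that leave the strip do not affect this limit \cite[proposition 4.7]{BGZ}. This gives (iii).

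\begin{lem}\label{lem-UW}
(i) Let $U_L=\sup_{0\le s\le t\le L}|d_M(s,t)-(t-s)/4|$. Then $\|U_L\|_p\le C_pL^{1/3}$ for $1\le L\le4M^{3/2}$.

(ii) Let $g$ be the heights of the stationary TASEP, and $W_L=\sup_{0\le s\le t\le L}[d_M(s,t)-g_0(t)+g_0(s)]$. Then $\E W_L\le C(L/M^{3/2})^{1/4}\sqrt M$ for $L\ge M^{3/2}$.
\end{lem}

{\em Proof.} (i) Any $[s,t]$ is a union of dyadic subintervals of $[0,L]$, at most two of each length $L2^{-i}\ge1$, and of two pieces of length at most $2$. For $p>3$, the largest deviation over the dyadic intervals of length $L2^{-i}$ has norm at most $C2^{i/p}(L2^{-i})^{1/3}$, which is summable in $i$. The two short pieces are bounded by numbers of rings. By subadditivity, this bounds the upper deviations. For the lower deviations use $d_M(s,t)\ge d_M(0,L)-d_M(0,s)-d_M(t,L)$.

(ii) Let $t_0=M^{3/2}$. Start an empty and a full copy at time $it_0$, and let $\Xi_i$ be the number of sites where they differ at time $(i+1)t_0$. The empty copy then contains $d_M-e_M$ particles, so Proposition~\ref{prop-known}(ii) and symmetry give $\|\Xi_i\|_4\le C\sqrt M$. By (M1), two copies that are running at time $it_0$ have arrival counts that differ by at most $\Xi_i$ on any interval after $(i+1)t_0$.

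Let $s\in[it_0,(i+1)t_0]$. Up to time $(i+2)t_0$, compare $g$ with the copy started empty at time $(i-1)t_0$; after that, use $\Xi_{i+1}$. The expression in $W_L$ is then at most $3U^{(i)}+\Xi_{i-1}+\Xi_{i+1}$, where $U^{(i)}$ is the variable in (i) for the interval $[(i-1)t_0,(i+2)t_0]$. Take the maximum over $i$, using fourth moments. $\Box$

\subsection{Auxiliary lemmas}

\begin{lem}\label{lem-conc}
Fix $\epsilon>0$. Consider any $(\alpha,\beta,c)$-system with at most $M$ sites and a deterministic initial state, and let $1\le t\le M^4$. Then $\max_n|h_n(t)-\E h_n(t)|\le\sqrt t\,M^\epsilon$ outside a negligible event, uniformly in these choices.
\end{lem}

{\em Proof.} Delete all rings in every unit time interval in which some bell rings more than $\log^2M$ times. This has no effect outside a negligible event. Now, by contraction, changing the bells in one unit interval changes $h_n(t)$ by at most $\log^2M$. Apply Azuma's inequality. $\Box$

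Let $B$ be the last site with $Q_n\ge2$, and $B=0$ if there is none.

\begin{lem}\label{lem-layer}
For all $\theta,p>0$, it is a negligible event that the stationary process has $B>M^\theta$ at some time in $[0,M^p]$.
\end{lem}

{\em Proof.} Assume $k\ge2$. The total jump rate is at most $M+1$, so it suffices to consider one fixed time. The claim is trivial for $\theta=1$. We show that the claim for $\theta$ implies it for $5\theta/6$. Put $R=\lfloor M^\theta\rfloor$, $r=\lceil R^{4/5}\rceil$ and $t=r\lceil R^{2/5}\rceil$. All statements below hold outside negligible events.

Since $B\le R$ during $[-M^2,0]$, on the sites $n>R$ the state $Q(0)$ is dominated by the state $\eta$ of the TASEP on these sites, started full at time $-M^2$. Let $\hat Q$ equal $k$ on $[1,R]$ and $\eta$ beyond. Let $Q^\flat$ equal $k$ on $[1,R]$ and alternate between $0$ and $1$ beyond. By Proposition~\ref{prop-known}(i) and Hoeffding's inequality, the heights of $\hat Q$ and $Q^\flat$ differ by at most $\sqrt tM^\epsilon$ on $[0,3t]$. Bonds beyond $3t$ do not influence bond $0$ before time $t$, except with exponentially small probability. By contraction, up to time $t$ the arrival counts from $\hat Q$ and from $Q^\flat$ differ by at most $\sqrt tM^\epsilon$, which is $o(r)$ for small $\epsilon$.

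By \eqref{eq-poly}, the heights of $Q^\flat$ and of the stationary state differ on $[0,3t]$ by $o(t)$ in mean. So, in the same way, the mean number of arrivals from $Q^\flat$ up to time $t$ is at least $t/4-o(t)$. Hence there is a deterministic interval $[s,s+r]\subset[0,t]$ in which this mean is at least $r/4-o(r)$. By Lemma~\ref{lem-conc} and $Q(0)\le\hat Q$, the stationary process accepts at least $r/4-o(r)$ arrivals in $[s,s+r]$.

Since $\phi(\alpha,k-1)<1/4$, we can fix $M_0$ with $J_{M_0}(\alpha,1,k-1)<1/4$. Suppose that the sites $1,\ldots,M_0$ all stay non-empty during $[s,s+r]$. Then on them $Q$ dominates the $(\alpha,1,k-1)$-system with $M_0$ sites, started empty at time $s$ and lifted by one floor. By \eqref{eq-wmean} and Lemma~\ref{lem-conc}, that system accepts at most $rJ_{M_0}(\alpha,1,k-1)+o(r)$ arrivals, a contradiction. So one of these sites is empty at some time in $[s,s+r]$, and then $B<M_0$ by \eqref{eq-state}. Since $B$ increases only by unit steps, at rate at most $1$, we get $B\le M_0+2r\le M^{5\theta/6}$ at time $s+r$. $\Box$

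By (M1), Lemma~\ref{lem-layer} also covers all copies started empty. While $B<R$, the order $h\le g$ is preserved for the TASEP $g$ on the sites $n+1,\ldots,M$, for any $n\ge R$. Indeed, if $h_n=g_n$ and $h_n$ jumps, then site $n+1$ is empty in both processes. So, if $B<R$ during $[s,t]$,
\begin{equation}\label{eq-upper}
h_n(t)-h_n(s)\le d^n_M(s,t)\quad(n\ge R),\qquad h_0(t)-h_0(s)\le d^R_M(s,t)+kR .
\end{equation}
Taking expectations, with $t-s=M^3$ and $R=\lceil\sqrt M\rceil$, we obtain
\begin{equation}\label{eq-38}
\limsup\kappa_M\le3/8 .
\end{equation}

\begin{lem}\label{lem-F}
For the stationary process let $F(t)=h_0(t)-h_0(0)-t/4$. Then $\E\sup_{t\le L}|F(t)|\le CL^{1/3}$ for $M^{1/3}\le L\le3M^{3/2}$.
\end{lem}

{\em Proof.} Let $V=\sup_{0\le s\le t\le L}[F(t)-F(s)]$. By \eqref{eq-upper} with $R=\lceil M^{1/9}\rceil$ and Lemma~\ref{lem-UW}(i), $\E V\le CL^{1/3}$. Now $F(t)\le V$, $-F(t)\le V-F(L)$ and $\E F(L)\ge0$. $\Box$

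\subsection{Backward paths}

Backward paths are a standard tool for the TASEP (cf.\ \cite{Fer}). We need a version for the multi-floor system.

A \emph{path} on $[s,t]$ is a right-continuous function $\pi$ with values in the set of bonds, whose only jumps are between $n-1$ and $n$ at rings of bell $n$. It \emph{collects} a ring of bell $n$ at time $r$ if $\pi(r-)=n$. A right step never increases $h_\pi$, and a left step from $n$ increases it by $Q_n(r-)$. Hence:
\begin{itemize}
\item[($*$)] If all left steps are made from bonds $n$ with $Q_n(r-)\le1$, then $h_\pi$ increases only at collected rings, by at most one each time. This always holds for the TASEP.
\end{itemize}

Start our system, with $M\le\infty$ sites, empty at time $s$, and put $Q_{M+1}=0$. Its \emph{backward path} on $[s,t]$ is defined as follows. Let $\pi(t)+1$ be the first empty site at time $t$. Going back in time, suppose $\pi(r)=n$.
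\begin{itemize}
\item If bell $n$ rings at time $r$ and moves nothing, set $\pi(r-)=n-1$.
\item If bell $n+1$ rings at time $r$ and moves a particle, set $\pi(r-)=n+1$.
\item Otherwise set $\pi(r-)=n$.
\end{itemize}
By induction, site $\pi+1$ is always empty. So $\pi$ collects no ring of bell $0$, its right steps pass empty sites, and its left steps pass sites with exactly one particle. Thus $h_\pi$ increases by exactly one at each collected ring, and is constant otherwise. Let $\cz=\{r:\pi(r)=0\}$ be the \emph{contact set}, and let $\bar\cz$ be the closure of $\cz\cup\{s,t\}$.

\begin{lem}\label{lem-path}
(i) If $r<r'$ are in $\bar\cz$, then $h_0(r')-h_0(r)=w_M(r,r')$.

(ii) Let $g$ be a TASEP whose sites are $1,\ldots,M$ and possibly others on the left. Then $u=h_\pi-g_\pi$ decreases only when bell $0$ of $g$ rings during $\cz$, by at most one each time. Also $u(s)\ge h_0(s)-g_0(s)$ and $u(t)\le h_0(t)-g_0(t)$. If $(r,r')$ is a gap of $\bar\cz$, then $h_0(r')-h_0(r)\ge g_0(r')-g_0(r)$.

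(iii) An extra ring of the arrival bell at a time in $\cz$ increases $h_0(t)$ by one.
\end{lem}

{\em Proof.} At any time $r<t$ in $\bar\cz$, the sites $1,\ldots,\pi(r)$ are empty.

(i) The copy $\tilde Q$ started empty at time $r$ satisfies $\tilde Q\le Q$. So ($*$) applies to it, and $h_\pi-\tilde h_\pi$ is non-decreasing. This difference equals $h_0-\tilde h_0$ at time $r$, and is at most $h_0-\tilde h_0$ at time $r'$. This gives ``$\ge$'', and ``$\le$'' always holds.

(ii) The first claim follows from ($*$). The others follow from it, because the sites $1,\ldots,\pi$ are empty at time $s$ and at the left end of a gap, and are occupied at time $t$ and at the right end of a gap.

(iii) The extra particle enters site $1$. Let $x$ be the position of the resulting discrepancy; we claim that $x>\pi$ at all later times, where $x=M+1$ after a departure. The discrepancy crosses bond $\pi$ to the left only at a collected ring, and then the path steps left too. If the path steps right to $n$ while $x=n$, then $Q_n=Q_{n+1}=0$, so the discrepancy moves right too. Hence it never leaves through bond $0$. $\Box$

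Put $\Delta(s,t)=(t-s)/4-w_M(s,t)$ and $Y_L=\sup_{0\le s\le t\le L}\Delta(s,t)$. Let $I_1,\ldots,I_p$ be given time intervals, of lengths $L_1,\ldots,L_p$. Then
\begin{equation}\label{eq-BK}
\pr\{\exists\, s_1\le t_1\le\cdots\le s_p\le t_p:\ [s_i,t_i]\subset I_i,\ \Delta(s_i,t_i)>x_i\ \forall i\}\le\prod_i\pr\{Y_{L_i}>x_i\}.
\end{equation}
To see this, choose each $t_i$ in turn as early as possible, and use the strong Markov property of the bells.

\begin{lem}\label{lem-Y}
For every $p$ we have $\pr\{Y_L>zL^{1/3}\}\le C_pz^{-p}$, uniformly in $z>0$, $L\ge1$, $M\le\infty$ and arrival rates at least $\alpha_k^*$.
\end{lem}

{\em Proof.} By monotonicity, take the rate $\alpha_k^*$. Since $Y_L\le L/4$, we may assume that $L$ is large and $z\le L^{2/3}$. We may also take $M=\lceil L^2\rceil$: a smaller $M$ makes $Y_L$ smaller, and a larger one changes it with exponentially small probability. Since $\Delta(s,t)\le F(s)-F(t)$, Lemma~\ref{lem-F} gives $\E Y_L\le CL^{1/3}$.

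We improve this by an argument of Hoffmann-J{\o}rgensen type. Suppose $\Delta(s,t)>3px$ and $U_L\le x$, and take the backward path on $[s,t]$. By Lemma~\ref{lem-path}, $\Delta$ is additive along $\bar\cz$, grows continuously on its intervals, and is at most $U_L$ across a gap. So there are $p$ successive intervals with $\Delta>x$. By \eqref{eq-BK},
\[
\pr\{Y_L>3px\}\le\pr\{Y_L>x\}^p+\pr\{U_L>x\}\le C_p(L^{1/3}/x)^p.\qquad\Box
\]

\begin{lem}\label{lem-quad}
Let $R<M<M'\le\infty$. If the stationary system with $M$ sites has $B<R$ during $[s,t]$, then on this time interval
\[
w_M+d^R_{M'}\le w_{M'}+d^R_M+kR .
\]
\end{lem}

{\em Proof.} Let the cost of a path be its number of collected rings plus its final position. Let $\pi$ be the backward path of our system with $M'$ sites, and $\pi'$ that of the TASEP on the sites $R+1,\ldots,M$. Their costs are at most $w_{M'}$ and $d^R_M+R$, respectively. The functions $\pi\vee\pi'$ and $\pi\wedge\pi'$ are paths with the same total cost.

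By ($*$), the cost of $\pi\vee\pi'$ is at least $d^R_{M'}+R$. Property ($*$) also applies to $\pi\wedge\pi'$ and our system with $M$ sites. Indeed, a left step of $\pi'$ passes a site $n>R$, and a left step of $\pi$ passes a site where the larger system has one particle. So the cost of $\pi\wedge\pi'$ is at least $w_M-kR$. $\Box$

\subsection{Proof of Theorem~\ref{th-one}(i)}

By \eqref{eq-38} we only need a lower bound. We compare our system with a TASEP that has extra sites on the left. Our system can fall behind only at contact times. We show that these are rare, and that at most of them the extra sites have already delayed the TASEP on one of many time scales. Collecting small gains over many scales is an idea from the solution of the slow bond problem \cite{BSS}.

{\em Step 1: contacts are rare.} Let $T=M^3$. By \eqref{eq-wmean} and \eqref{eq-38}, $\E w_M(0,T)$ increases by at most $CT/M$ as the arrival rate goes from $\alpha_k^*$ to $\alpha$. So its derivative is at most $CT/M$ at some rate $\alpha'\in(\alpha_k^*,\alpha)$, which may depend on $M$. From now on we use the rate $\alpha'$, start empty, and take the backward path on $[0,T]$. The derivative is the integral over time of the mean effect of one extra ring \cite[chapter 19]{LP}. So Lemma~\ref{lem-path}(iii) bounds the Lebesgue measure of $\cz$:
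\begin{equation}\label{eq-Z}
\E|\cz|\le CT/M .
\end{equation}

{\em Step 2: most contacts are preceded by contacts on many scales.} Let $n=\lfloor\frac65\log_2M\rfloor$, and divide time into cells $[i-1,i)$. For cell $i$, call scale $j\in\{1,\ldots,n\}$ \emph{occupied} if $\cz$ meets some cell $i'$ with $2^{j-1}\le i-i'<2^j$. Call a cell \emph{poor} if it meets $\cz$ and has at most $n/100$ occupied scales.

Let $P(n,m)$ be the largest size of a subset of $2^n$ consecutive integers in which every element has at most $m$ occupied scales (relative to this subset). The elements at distance at least $2^{n-1}$ from the first one have scale $n$ occupied. Hence $P(n,m)\le P(n-1,m)+P(n-1,m-1)$, and so $P(n,m)\le\sum_{i\le m}\binom ni$. For $m\le n/100$ this is at most $2^{n/10}$. Thus the number of poor cells is $O(T2^{-9n/10})=o(T/M)$.

{\em Step 3: on most scales our system is not slow.} Let $t\in\cz$ lie in cell $i$. For $0\le l\le n$ let $s_l$ be the first point of $\cz$ in $[i-2^l,i]$, and put $s_{-1}=t$. Let $\sigma_l\ge0$ be the least integer such that $\Delta(s_l,s_{l-1})\le\lambda2^{l/3+\sigma_l/6}$. Apply Lemma~\ref{lem-Y} with $p=3000$, and fix $\lambda\ge1$ with $C_p\lambda^{-p}\le2^{-500}$. By \eqref{eq-BK}, a given vector $(\sigma_l)$ with sum $S$ arises from some $t$ in the cell with probability at most $2^{-500S}$. There are at most $2^{n+S}$ such vectors.

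Call the cell \emph{slow} if $\sum_l\sigma_l\ge n/200$ for some $t$ in it. For large $n$ this has probability at most $2^{-n}$, so the mean number of slow cells is $o(T/M)$.

Suppose the cell of $t$ is neither poor nor slow. At most $\sum_l\sigma_l$ scales $j$ satisfy $l\le j<l+\sigma_l$ for some $l$. So at least $n/200-1$ occupied scales $j\ge2$ have $\sigma_l\le j-l$ for all $l\le j$. Call them \emph{good}. For a good scale we have $2^{j-2}\le t-s_j\le2^j$ and, by Lemma~\ref{lem-path}(i),
\begin{equation}\label{eq-good}
\Delta(s_j,t)\le\lambda\sum_{l\le j}2^{l/3+(j-l)/6}\le16\lambda(t-s_j)^{1/3}.
\end{equation}

{\em Step 4: the comparison.} Let $K=\lceil M^{9/10}\rceil$, so that $2^n\le K^{4/3}$. Let $g$ be the stationary TASEP on the sites $-K+1,\ldots,M$. Its bells $-K,\ldots,0$ are independent of our system. Let $d^-(s,t)$ be the number of departures during $(s,t]$ from the TASEP on the sites $-K+1,\ldots,0$, started full at time $s$. By symmetry, $d^-$ is distributed as $d_K$. By (M2), $g_0(t)-g_0(s)\le d^-(s,t)$.

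By Lemma~\ref{lem-path}(ii), $g_0(T)-g_0(0)-w_M(0,T)$ is at most the number of rings of bell $0$ of $g$ during $\cz$ that take $u$ to a new minimum. If such a ring occurs at time $t$, then $u(t-)\le u(s)$ for all earlier $s\in\cz$, and so
\begin{equation}\label{eq-record}
d^-(s,t-)\ge w_M(s,t)\quad\text{for all } s\in\cz,\ s<t .
\end{equation}
Condition on the bells of our system, and let $p(t)$ be the conditional probability of \eqref{eq-record}. This event depends only on the remaining bells before time $t$. Hence the conditional mean number of such rings is at most $\int_{\cz}p(t)\,dt$.

We claim that $p(t)=o(1)$ uniformly, outside poor and slow cells. Fix $m$ and a large $\Lambda$, and put $\lambda'=16\lambda$. For large $M$ we can select good scales whose distances $t-s_j$, denoted $L_0<\cdots<L_m$, satisfy $L_0\ge\Lambda$ and $L_i\ge\Lambda L_{i-1}$. By subadditivity,
\[
d^-(t-L_i,t)\le d^-(t-L_i,t-L_{i-1})+d^-(t-L_{i-1},t),\qquad i=1,\ldots,m .
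\]
The first terms on the right are independent. By Proposition~\ref{prop-known}(iii), each is at most $(L_i-L_{i-1})/4-2\lambda'L_i^{1/3}$ with probability at least $\chi_{3\lambda'}$. By Proposition~\ref{prop-known}(ii), each second term is less than $L_{i-1}/4+\lambda'L_i^{1/3}$, except with probability $C\Lambda^{-1/3}$. If both bounds hold for some $i$, then \eqref{eq-record} fails, by \eqref{eq-good}. Thus $p(t)\le(1-\chi_{3\lambda'})^m+Cm\Lambda^{-1/3}$, which proves the claim.

Together with \eqref{eq-Z} and Steps 2 and 3, this gives $\E w_M(0,T)\ge TJ^\circ_{M+K}-o(T/M)$. The same bound holds at the larger rate $\alpha$. By \eqref{eq-wmean} and Proposition~\ref{prop-known}(i), $\liminf\kappa_M\ge3/8$. $\Box$

\subsection{Proof of Theorem~\ref{th-one}(ii)}

The case $\alpha=1/2$ is in Proposition~\ref{prop-known}(i).

{\em Lower bound.} Let $h$ and $h'$ be jointly stationary systems with $M$ and $M^2$ sites, with $Q\le Q'$. Then $h_0-h_0'$ is non-decreasing in time, and its mean rate of increase is $J_M-J_{M^2}\le J_M-1/4$. Put $R=\lceil M^{1/4}\rceil$, $m=M-R$ and $t=m^{3/2}$. Let $e=e^R_M(0,t)$ and $d'=d^{M+1}_{M^2}(t,2t)$. Let $e'$ be the number of arrivals during $(2t,3t]$ to the TASEP on the sites $R+1,\ldots,M$, started full; it is distributed as $e$. Outside a negligible event, Lemma~\ref{lem-layer} and (M2) give, as in \eqref{eq-upper},
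\[
h'_M(t)\le h'_R(0)+e,\qquad h'_M(2t)\le h'_M(t)+d'+1,\qquad h'_R(3t)\le h'_M(2t)+m+e' .
\]
Hence $h'_0(3t)-h'_0(0)\le e+e'+m+d'+kR+1$.

By Proposition~\ref{prop-known}(ii) and Lemma~\ref{lem-F}, with probability at least $1/2$ we have both $e+e'+m\le t/2+C\sqrt M$ and $h_0(3t)-h_0(0)\ge3t/4-C\sqrt M$. The variable $d'$ is independent of these events. By Proposition~\ref{prop-known}(iii), $d'\le t/4-(2C+2)\sqrt M$ with probability bounded away from $0$. So the mean increase of $h_0-h'_0$ over $[0,3t]$ is at least of order $\sqrt M$, and $\liminf\kappa_M>0$.

{\em Upper bound.} We use the following finite-size criterion.

\begin{lem}\label{lem-crit}
There are $\epsilon_0,L_0>0$ with the following property. Consider the one-sided $(\alpha',k)$-system, for any $\alpha'$. Let $L\ge L_0$, $R\ge1$ and
\[
\xi=R+\sup_{0\le s\le t\le L}[d^R_\infty(s,t)-w_\infty(s,t)] .
\]
If $\|\xi\|_{12}\le\epsilon_0L^{1/3}$, then $\phi(\alpha',k)=1/4$.
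\end{lem}

{\em Proof.} Let $L_0=t_1$ and $\chi=\chi_1$, as in Proposition~\ref{prop-known}(iii). Let $\xi_i$ be the copy of $\xi$ for the interval $[iL,(i+1)L]$; these variables are i.i.d. Start empty, and take the backward path on $[0,T]$, where $T=2^nL$. Let $z_0=0$, and let $z_{a+1}$ be the first point of $\bar\cz$ not before $z_a+L$, as long as there is one. Put $G_a=z_{a+1}-z_a$ and $i_a=\lfloor z_a/L\rfloor$.

Let $g$ be the TASEP on $\Z$ with distribution $\nu_{1/2}$. If $r<r'$ are points of $\bar\cz$ in the $i$-th interval, then by Lemma~\ref{lem-path}(i),
\[
g_0(r')-g_0(r)\le R+d^R_\infty(r,r')\le h_0(r')-h_0(r)+\xi_i .
\]
Across gaps we use Lemma~\ref{lem-path}(ii). So the increment of $g_0$ over $[z_a,z_{a+1}]$ is at most that of $h_0$ plus $\xi_{i_a}+\xi_{i_a+1}$. It is also at most $d^-(z_a,z_{a+1})$, defined as before with $K=\infty$. Given the bells of our system, this second bound is at most $G_a/4-G_a^{1/3}$ with probability at least $\chi$. Taking expectations and summing over $a$,
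\begin{equation}\label{eq-crit}
T/4\le L+\chi T/4+(1-\chi)\E w_\infty(0,T)+\E\sum_a\big(\xi_{i_a}+\xi_{i_a+1}-\chi G_a^{1/3}\big).
\end{equation}

We bound the last sum by a recursion of Derrida--Retaux type \cite{DR}. Put $\theta_j=2\epsilon_0L^{1/3}2^{j/6}$. Define $V_I$ for dyadic intervals $I\subset\{0,\ldots,2^n-1\}$ by $V_{\{i\}}=\xi_i$ and $V_I=(V_{I'}-\theta_j)^++(V_{I''}-\theta_j)^+$, where $I',I''$ are the halves of $I$ and have size $2^j$. For $|I|=2^j$ let $m_j=\E(V_I/\theta_j)^{12}$. Then $m_0\le2^{-12}$. Distinguishing whether one or both terms are positive, we get $m_{j+1}\le\frac12m_j(1+2^{11}m_j)$. So $m_j\le2^{-12}$ for all $j$, and the top variable $V$ has $\E V\le\theta_n$.

Let $N_j$ be the number of dyadic intervals of size $2^j$ that contain some $i_a$. Since $i_{a+1}-i_a\le2G_a/L$, we have $N_j\le2+2\sum_a\min\{1,2^{1-j}G_a/L\}$. By induction on the level,
\[
\sum_a\xi_{i_a}\le V+\sum_{j<n}\theta_jN_j\le V+C\theta_n+C\epsilon_0\sum_aG_a^{1/3}.
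\]
The sum of the $\xi_{i_a+1}$ is bounded in the same way. If $2C\epsilon_0\le\chi$, the last term of \eqref{eq-crit} is therefore at most $O(\theta_n)=o(T)$. Letting $n\to\infty$ gives $\phi(\alpha',k)\ge1/4$. $\Box$

Now let $\alpha=\alpha_k^*$, and suppose $\kappa_M\to3/8$ along a subsequence. Put $R=\lceil M^{1/9}\rceil$. Let $L/M^{3/2}\to\infty$ so slowly that $L\le M^2$ and $L|J^\circ_{M-R}-J_M|=o(L^{1/3})$. Let $g$ and $W_L$ be as in Lemma~\ref{lem-UW}(ii), for the TASEP on the sites $R+1,\ldots,M$. We apply Lemma~\ref{lem-quad} with $M'=\infty$, then $w_M(s,t)\ge w_M(0,L)-w_M(0,s)-w_M(t,L)$, and then \eqref{eq-upper}. Outside a negligible event, for all $0\le s\le t\le L$,
\begin{align*}
d^R_\infty(s,t)-w_\infty(s,t)&\le d^R_M(0,s)+d^R_M(s,t)+d^R_M(t,L)-w_M(0,L)+3kR\\
&\le g_R(L)-g_R(0)+3W_L-w_M(0,L)+3kR .
\end{align*}
The last expression does not depend on $s,t$, and its mean is at most $o(L^{1/3})$. So $\E\xi=o(L^{1/3})$. By Lemmas~\ref{lem-UW}(i) and \ref{lem-Y}, $\xi/L^{1/3}$ is bounded in every $L^p$. Hence $\|\xi\|_{12}=o(L^{1/3})$.

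Fix $M$ with $L\ge L_0$ and $\|\xi\|_{12}<\epsilon_0L^{1/3}$. For fixed $L$ and $R$, this norm is continuous in the arrival rate. So Lemma~\ref{lem-crit} gives $\phi(\alpha',k)=1/4$ for some $\alpha'<\alpha_k^*$, contradicting the definition of $\alpha_k^*$. $\Box$

\subsection{Proof of Theorem~\ref{th-one}(iii) and (iv)}

For (iii), take expectations in Lemma~\ref{lem-quad}, with $M=\lfloor xN\rfloor$, $M'=\lfloor yN\rfloor$, $R=\lceil\sqrt N\rceil$ and $t-s=N^3$. Then use \eqref{eq-wmean} and Proposition~\ref{prop-known}(i).

For (iv), put $\hat F(x,\tau)=[h_n(\tau M^2)+n/2-\tau M^2/4]/M$, where $n=\lfloor xM\rfloor$. Each of the following quantities tends to $0$ in $L^1$.
\begin{itemize}
\item[(a)] $\sup_x|\hat F(x,\tau)-\hat F(0,\tau)|$, for fixed $\tau$. This is \eqref{eq-poly}.
\item[(b)] $\sup_{\sigma\le\tau\le\tau_0}[\hat F(x,\tau)-\hat F(x,\sigma)-C_x(\tau-\sigma)]^+$, for fixed $x\in(0,1)$ and a suitable $C_x$. To see this, cut time into $O(\sqrt M)$ blocks of length $(M-n)^{3/2}$. By \eqref{eq-upper} and Lemma~\ref{lem-UW}(i), the increases of $\hat F(x,\cdot)$ within the blocks are bounded by i.i.d.\ variables of $L^2$ norm $O(M^{-1/2})$. Apply Kolmogorov's inequality.
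\item[(c)] $[\hat F(0,\sigma)-\hat F(0,\tau)]^+$, for fixed $\sigma<\tau$. Indeed, by (M1) the increments of $h_0$ dominate those of the stationary system with $M^2$ sites, to which Lemma~\ref{lem-F} applies.
\end{itemize}
So the increment of $\hat F(0,\cdot)$ over an interval of length $\delta$ lies in $[0,C\delta]$, up to an error $o(1)$ in $L^1$. By (a) and contraction, it changes by $o(1)$ in $L^1$ if the process is restarted from the alternating state at the beginning of the interval. Thus $\hat F(0,\tau)$ is within $o(1)$ of a sum of $\tau/\delta$ independent variables with values in $[0,C\delta]$. Its mean is $\kappa_M\tau$, so $\E|\hat F(0,\tau)-\kappa_M\tau|\le C\sqrt{\delta\tau}+o(1)$, where $\delta$ is arbitrarily small.

By (a), $\hat F(x,\tau)-\kappa_M\tau\to0$ for fixed $x$ and $\tau$. The convergence is uniform in $\tau$ by (b), and uniform in $x$ because heights are Lipschitz. $\Box$

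\section{Sizes of the zones}\label{sec-zones}

\subsection{Definitions and main result}

Suppose $\zeta=1/4$ and $q=|L^*|=c+2-c_\alpha-c_\beta\ge2$. Number the zones on the floors in $L^*$ from left to right by $i=1,\ldots,q$, so that zone $i$ is on floor $m_i=c-c_\alpha+2-i$. Call zone $1$ \emph{critical} if $\alpha$ is a threshold, and zone $q$ critical if $\beta$ is a threshold. No other zone is critical.

\begin{thm}\label{th-zones}
Consider the stationary system as $N\to\infty$.

(i) If no zone is critical, then the size of each zone, divided by $N$, converges in probability to $1/q$. Moreover, $J_N=1/4+3q/(8N)+o(1/N)$.

(ii) More generally, suppose that neither $\alpha$ nor $\beta$ is among $\alpha_2^*,\alpha_3^*,\ldots$ Let $\omega_i=1/8$ if zone $i$ is critical and $\omega_i=3/8$ otherwise, and put $\omega=\sum_i\omega_i$. Then the size of zone $i$, divided by $N$, converges in probability to $\omega_i/\omega$. Moreover, $N(J_N-1/4)\to\omega$.

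(iii) In all cases there is $\epsilon>0$ such that, with probability tending to $1$, all $q$ zones have size at least $\epsilon N$, and each critical zone is shorter than each non-critical one by at least $\epsilon N$. The sizes of non-critical zones differ by $o(N)$ in probability.
\end{thm}

To zone $i$ we attach a \emph{model system} $S_i$, lifted by $m_i-1$ floors. It is the $(\alpha,1,c_\alpha)$-system for $i=1$, the $(1,\beta,c_\beta)$-system for $i=q$, and the TASEP otherwise. Theorem~\ref{th-one} applies to all of them (to $S_q$ by symmetry). Let $J^{(i)}_M$ be the flux of $S_i$. By Theorem~\ref{th-one}(i)--(iii), every sequence of values of $N$ has a subsequence along which
\[
N\big(J^{(i)}_{\lfloor xN\rfloor}-1/4\big)\to v_i(x)
\]
locally uniformly in $x>0$, for all $i$. Each $v_i$ is non-increasing and locally Lipschitz. If zone $i$ is not critical, then $xv_i(x)=3/8$. If it is critical, then $xv_i(x)$ lies in a compact subset of $(0,3/8)$ that does not depend on the subsequence, and equals $1/8$ when the boundary rate is $1/2$. We work along such a subsequence.

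Define the rescaled profile
\[
\hat h(x,\tau)=\big[h_{\lfloor xN\rfloor}(\tau N^2)-\tau N^2/4\big]/N,\qquad 0\le x\le1 .
\]
A \emph{polygon} is a convex piecewise linear function on $[0,1]$ with half-integer slopes. Put $\rho_i=m_i-1/2$. For $H\in\mathbb R^q$ let $P_H(x)=\max_i(H_i-\rho_ix)$. Let $X_0=0$, $X_q=1$, $X_i=H_i-H_{i+1}$ for $0<i<q$, and $y_i=X_i-X_{i-1}$. We only consider $H$ with all $y_i\ge0$. Then the $X_i$ are the corners of $P_H$ (the fronts), the $y_i$ are the zone sizes, and
\begin{equation}\label{eq-leg}
H_i=\min_x[P_H(x)+\rho_ix].
\end{equation}

\subsection{Dynamics of the fronts}

\begin{prop}\label{prop-ode}
Let $H(\tau)$ be a solution of
\begin{equation}\label{eq-ode}
\dot H_i=v_i(y_i),\qquad i=1,\ldots,q,
\end{equation}
on $[0,\tau_0]$, with all $y_i>0$. If $\hat h(\cdot,0)\to P_{H(0)}$ uniformly, in probability, then $\hat h(x,\tau)\to P_{H(\tau)}(x)$ uniformly on $[0,1]\times[0,\tau_0]$, in probability.
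\end{prop}

The next lemma will control the profile near the fronts.

\begin{lem}\label{lem-reg}
Fix $\epsilon,\tau_0>0$. For any initial state, the following holds with probability tending to $1$. For every $\tau\le\tau_0$ there is $\sigma\le\tau$ such that $\hat h(\cdot,\tau)\le\hat h(\cdot,\sigma)+\epsilon$, and either $\sigma=0$ or $\hat h(\cdot,\sigma)$ is within $\epsilon$ of a polygon.
\end{lem}

{\em Proof.} Here ``negligible'' refers to $N$. We claim that there is $K$ such that, for large $N$ and any initial state, at some deterministic time in $[0,KN]$ the profile is within $\epsilon/2$ of a polygon with probability at least $1/2$. If not, take counterexamples with $K,N\to\infty$, and average their distributions over $[0,KN]$. By contraction, the average flux differs from $J_N$ by $O(1/K)$, so it tends to $1/4$. Then \eqref{eq-poly} holds, a contradiction.

By Lemma~\ref{lem-conc}, at that deterministic time the profile is within $\epsilon$ of a polygon outside a negligible event. By the Markov property, with probability tending to $1$, every interval $[jKN,(j+1)KN]$ up to time $\tau_0N^2$ contains a time at which this is so.

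By Theorem~\ref{th-flux}(i), we can fix $M_0$ with $J_{M_0}(1,1,c)\le1/4+\epsilon/(4K)$. By (M2), on any block of $M_0$ interior sites the heights are dominated by those of the $(1,1,c)$-system on this block, started from the same state. By \eqref{eq-wmean} and Lemma~\ref{lem-conc}, outside a negligible event $h_n(t)-h_n(s)\le(t-s)/4+\epsilon N$ for all $n$ and all $s\le t\le\tau_0N^2$ with $t-s\le2KN$. The lemma follows. $\Box$

{\em Proof of Proposition~\ref{prop-ode}.} It suffices to show that, for small $\delta$, with probability tending to $1$,
\begin{equation}\label{eq-step}
|\hat h(x,\tau)-P_{H(\tau)}(x)|\le C\delta^3\quad\text{for all }x\text{ and all }\tau\le\delta^2,
\end{equation}
where $C$ depends only on a lower bound for the $y_i$. Indeed, we can restart every $\delta^2$ time units from a state that approximates $P_{H(\tau)}$. By contraction, the errors add up to $O(\delta)$.

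Write $X_i=X_i(0)$. Let $I_i^+=[X_{i-1}-\delta,X_i+\delta]$ and $I_i^-=[X_{i-1}+\delta,X_i-\delta]$, except that the endpoints $0$ and $1$ are not moved. On the bonds in $NI_i^\pm$ run a stationary copy $g_i^\pm$ of $S_i$, driven by the bells of our system. We have $v_i(|I_i^\pm|)=v_i(y_i(\tau))+O(\delta)$ for $\tau\le\delta^2$. So, by Theorem~\ref{th-one}(iv), we can choose the additive constants in such a way that, with probability tending to $1$, initially $g_i^+\le h\le g_i^-$ where these are defined, and
\[
\hat g_i^\pm(x,\tau)=H_i(\tau)-\rho_ix+O(\delta^3)\quad\text{for all }x\in I_i^\pm,\ \tau\le\delta^2 .
\]
At bonds $0$ and $N$ the model systems obey the same rules as our system. By (M2), the inequalities $g_i^+\le h\le g_i^-$ can therefore first fail only at an endpoint other than $0$ and $1$.

At such an endpoint of $I_i^+$, the neighboring function $g^+_{i\pm1}$ exceeds $g_i^+$ by at least $\delta N/2$, and $h$ lies above it. So the lower inequalities never fail. They give the lower bound in \eqref{eq-step}.

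As long as the upper inequalities hold, $\hat h$ is within $O(\delta^3)$ of the line $H_i(\tau)-\rho_ix$ on each $I_i^-$. A polygon with this property has slope exactly $-\rho_i$ at the midpoint of $I_i^-$, by convexity. Between two consecutive midpoints it is then the maximum of two lines. So it is within $O(\delta^3)$ of $P_{H(\tau)}$ everywhere. By Lemma~\ref{lem-reg} with $\epsilon=\delta^3$, and since $H$ increases, the upper bound in \eqref{eq-step} holds until the first failure.

Suppose this failure occurs at the right endpoint $b$ of $NI_i^-$; the left endpoint is symmetric. Just before it, $h$ and $g_i^-$ agree at $b$, and then only $h$ jumps. This means that site $b$ has $m_i-1$ particles in $g_i^-$. Hence $Q_b\le m_i-1$ and $Q_{b+1}\le m_i-2$. By \eqref{eq-state}, $Q_n\le m_i-1=\rho_i-1/2$ for all $n\ge b$. It follows that $\hat h(X_i,\tau)\ge P_{H(\tau)}(X_i)+\delta/2-O(\delta^2)$. This contradicts the upper bound, so there is no failure. $\Box$

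\subsection{Proof of Theorem~\ref{th-zones}}

By \eqref{eq-ode}, the fronts satisfy
\[
\dot X_i=v_i(y_i)-v_{i+1}(y_{i+1})=\frac{\partial\Phi}{\partial X_i},\qquad\text{where }\Phi=\sum_j\int_1^{y_j}v_j(x)\,dx .
\]
The function $\Phi$ tends to $-\infty$ at the boundary of the simplex of sizes. So every solution that starts in the interior exists for all times, and approaches the set of critical points
\[
{\cal E}=\{y:\ v_1(y_1)=\cdots=v_q(y_q)\}.
\]

By Theorem~\ref{th-flux}(iii) and \eqref{eq-poly}, the stationary profile at a fixed time is within $o(1)$ of some $P_H$, whose $y_i$ are the rescaled zone sizes up to $o(1)$. Fix $\epsilon>0$. Choose finitely many $H$ with all $y_i>0$ such that, up to an additive constant, every $P_{H'}$ is within $\epsilon$ of one of the $P_H$. Choose $\tau_0$ so large that the sizes of the corresponding solutions are within $\epsilon$ of $\cal E$ at time $\tau_0$. By Proposition~\ref{prop-ode}, contraction and \eqref{eq-leg}, the zone sizes of the stationary process at time $\tau_0$ are within $C\epsilon$ of $\cal E$, with probability tending to $1$. So their distance to $\cal E$ tends to $0$ in probability.

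On $\cal E$, the sizes $y_i$ are proportional to the numbers $y_iv_i(y_i)$. Since the subsequence can be extracted from any sequence, all statements about sizes follow from the properties of the $v_i$.

It remains to find the flux in case (ii), which includes (i). There $\cal E$ is a single point, at which $\dot H_i=\omega$. So $\hat h(0,1)-\hat h(0,0)\to\omega$ in probability for the stationary process. By contraction, for large $N$ and any initial state, $\sup_{\tau\le1}|\hat h(0,\tau)-\hat h(0,0)|\le2c+\omega+1$ with probability at least $1/2$. By the strong Markov property, this supremum has exponential tails, uniformly in $N$. Therefore $N(J_N-1/4)=\E[\hat h(0,1)-\hat h(0,0)]\to\omega$. $\Box$

\section{Discussion and future research directions}\label{sec-disc}

Theorem~\ref{th-flux} proves parts (i) and (ii) of \cite[conjecture 10]{BS}. Theorems~\ref{th-flux} and \ref{th-zones} prove part (iii) when $q=1$ or no zone is critical, and give the conjectured number of large zones in all cases. They disprove the equality of sizes whenever a critical zone coexists with a non-critical one. Off the thresholds, Proposition~\ref{prop-ode} also addresses the question on front dynamics raised in \cite{BS}: on the time scale $N^2$,
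\[
\dot X_i=\frac38\Big(\frac1{X_i-X_{i-1}}-\frac1{X_{i+1}-X_i}\Big).
\]

At a threshold $\alpha_k^*$ with $k\ge2$ we only have bounds. We have not proved that $\kappa_M$, or the rescaled size of the critical zone, converges there. We expect that $\kappa_M\to1/8$, as for $k=1$. If so, the proof of Theorem~\ref{th-zones}(ii) applies to all parameters without change. Other open problems are the values of the thresholds, the fluctuations of the fronts, and the bulk state in the tie cases with $\zeta<1/4$, for which the conjecture predicts only the flux.

\end{document}
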